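\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\medskip\noindent\textbf{Proof.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\calf{\mathcal F}
\def\calk{\mathcal K}

\title{A Short Proof of Existence for Ergodic BSDEs\\ in Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fuhrman, Hu and Tessitore proved that an ergodic BSDE driven by a
dissipative Banach valued equation has a Markovian solution, obtained
as a vanishing discount limit. We give a short proof of their theorem
under the same hypotheses. The only result on BSDEs that it quotes is
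the finite horizon theorem of Pardoux and Peng. It needs no change of
probability and no convergence of the martingale integrands, and it
gives $Z$ by an explicit formula. A separate argument shows that the
limit does not depend on the choice of a subsequence.
\end{abstract}

\section{Introduction}

This paper is concerned with the ergodic backward stochastic
differential equation (EBSDE)
\begin{equation}\label{EBSDE}
Y^x_t=Y^x_T+\int_t^T[\psi(X^x_\sigma,Z^x_\sigma)-\lambda]\,d\sigma
-\int_t^T Z^x_\sigma\,dW_\sigma,\qquad 0\le t\le T<\infty .
\end{equation}
Here $W$ is a cylindrical Wiener process, $\psi$ is Lipschitz, and
$X^x$ solves a dissipative equation in a Banach space $E$, with
additive and possibly degenerate noise. The unknowns are the processes
$Y^x,Z^x$ and the number $\lambda$.

Fuhrman, Hu and Tessitore \cite{FHT} introduced these equations as a
tool for ergodic control. Their main result
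\cite[Theorem 4.4]{FHT} gives a solution of the form
$(\bar v(X^x),\bar\zeta(X^x),\bar\lambda)$. The function $\bar v$ and
the number $\bar\lambda$ are limits, along a sequence
$\alpha_n\searrow0$, built from the solutions
$(Y^{x,\alpha},Z^{x,\alpha})$ of the equation in which $\lambda$ is
replaced by $\alpha Y$. Besides the compactness argument that selects
$(\alpha_n)$, their proof uses:
\begin{enumerate}
\item[(a)] the existence theorem for infinite horizon BSDEs of Briand
and Hu \cite{BH} and Royer \cite{Ro};
\item[(b)] the Markov property of $Y^{x,\alpha}$;
\item[(c)] a Girsanov transformation, to show that $Y_0^{x,\alpha}$ is
Lipschitz in $x$, uniformly in $\alpha$;
\item[(d)] a Cauchy estimate for the sequence $Z^{x,\alpha_n}$;
\item[(e)] a representation theorem giving
$Z^{x,\alpha}=\zeta^\alpha(X^x)$;
\item[(f)] an estimate of $Z^{x,\alpha}-Z^{x',\alpha}$ and a second
extraction, to pass to the limit in $\zeta^\alpha$.
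\end{enumerate}

The theory has since been extended to weakly dissipative drifts
\cite{DHT}, quadratic generators \cite{LZ}, multiplicative noise
\cite{HL,GT} and path dependent coefficients \cite{LLT}. These works
adapt the same scheme. Under differentiability and nondegeneracy
assumptions, (e) and (f) can be replaced by a gradient formula, as in
\cite{DHT}. Under the hypotheses of \cite{FHT} we know of no earlier
proof simpler than the original one.

\medskip

We keep the discount and the compactness argument, since they define
the objects in the statement, and replace (a)--(f) by two
observations. For the first, let $\Gamma_T\phi(x)$ be the initial value
of the solution $Y$ of the discounted equation on $[0,T]$ with
$Y_T=\phi(X_T^x)$. For a suitable constant $\ell$, independent of
$\alpha$, and for $\ell$-Lipschitz $\phi$, comparison with the solution
restarted from $y$ at time $s$ gives
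$$
|Y_s-\Gamma_{T-s}\phi(y)|\le \ell\,|X^x_s-y| .
$$
Taking $s=0$ gives the Lipschitz bound. Letting $y$ approach $X^x_s$
gives the Markov property. The maps $\Gamma_T$ are then commuting
contractions, and their common fixed point solves the infinite horizon
equation. This replaces (a), (b) and (c).

The second observation is that $Z^{x,\alpha}$ need not be studied at
all. The process $\bar Z^x$ is supplied by the finite horizon equation
with terminal value $\bar v(X^x_T)$, and Lebesgue's differentiation
theorem identifies it as $\bar\zeta(X^x)$, where
$$
\bar\zeta(y)=\lim_{n\to\infty}n\,\E\big[\bar v(X^y_{1/n})\,W_{1/n}\big].
$$
This removes (d), (e) and (f).

The tools themselves are classical. The forward estimates and the use
of pathwise decay to obtain the constant $\ell$ come from \cite{FHT}.
Lemma \ref{lem-comp} is the usual proof of the comparison theorem by
It\^o's formula, see for instance \cite{PR}. The maps $\Gamma_T$ form a
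backward semigroup in the sense of Peng, and solving a discounted
problem by contraction is standard in dynamic programming \cite{Bl}.
The quotient defining $\bar\zeta$ is the one used to approximate $Z$ in
numerical schemes \cite{BT,Zh}. For the general representation of $Z$
as a function of the state, which we do not use, see
\cite[Theorem 4.1]{EPQ}.

\medskip

Section 2 fixes the notation and Section 3 proves the two forward
estimates. The theorem is proved in Section 4. Section 5 is a
complement, not needed for the theorem: it shows that
$(\bar v,\bar\lambda)$ is unique, with no recurrence assumption.

\section{Notation}

All spaces are real and separable. The Banach space $E$ is
continuously and densely embedded in a Hilbert space $H$. The process
$W$ is a cylindrical Wiener process in a Hilbert space $\Xi$, defined
on a complete probability space $(\Omega,\calf,\P)$, and $W^\xi$ is its
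component along $\xi\in\Xi$. We write $(\calf_t)$ for its completed
natural filtration and $\E^{\calf_t}$ for conditional expectation. The
space $L^2_{\mathcal P,\rm loc}(\Omega;L^2(0,\infty;\Xi^*))$ consists
of the predictable $\Xi^*$-valued processes $Z$ with
$\E\int_0^T|Z_t|^2dt<\infty$ for all $T$.

When we say that $(Y,Z)$ solves $-dY_t=g_t\,dt-Z_t\,dW_t$ on $[s,T]$,
it is understood that $Y$ is real, continuous and adapted, that $Z$ and
the \emph{generator} $g$ are predictable, and that
$$
\E\sup_{s\le t\le T}|Y_t|^2+\E\int_s^T(|Z_t|^2+|g_t|^2)\,dt<\infty .
$$
A solution on $[0,\infty)$ is a solution on every $[0,T]$.

We use the theorem of Pardoux and Peng \cite{PP}; see
\cite[Section 4]{FT} for cylindrical noise. Let $f(t,y,z)$ be
predictable and uniformly Lipschitz in $(y,z)$, with $f(\cdot,0,0)$
square integrable. Then for each square integrable
$\calf_T$-measurable terminal value, the equation with generator
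$f(t,Y_t,Z_t)$ has a unique solution on $[0,T]$, which is the limit of
the Picard iterates.

\section{The forward equation}

The state equation is
\begin{equation}\label{sde}
dX_t=(AX_t+F(X_t))\,dt+G\,dW_t,\qquad X_0=x\in E,
\end{equation}
and the assumptions are those of \cite[Hypothesis 3.1]{FHT}.

\begin{hypothesis}\label{hyp-forward}
\begin{enumerate}
\item $A$ generates a strongly continuous contraction semigroup
$e^{tA}$ on $E$, which extends to a strongly continuous semigroup
$S(t)$ on $H$.
\item $F:E\to E$ is continuous with polynomial growth, and
$A+F+\eta I$ is dissipative for some $\eta>0$. That is, for
$x,x'\in D(A)$ there is $x^*\in E^*$ with $|x^*|\le1$,
$\langle x^*,x-x'\rangle=|x-x'|$ and
$$\langle x^*,A(x-x')+F(x)-F(x')\rangle\le-\eta|x-x'|.$$
\item $G\in L(\Xi,H)$, the operators $\int_0^tS(s)GG^*S^*(s)\,ds$ have
finite trace, and $W^A_t=\int_0^tS(t-s)G\,dW_s$ has a version with
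continuous paths in $E$.
\end{enumerate}
\end{hypothesis}

As in \cite{FHT}, $X^x$ denotes the mild solution of (\ref{sde}), that
is, the unique continuous adapted $E$-valued process with
$X^x_t=e^{tA}x+\int_0^te^{(t-r)A}F(X^x_r)\,dr+W^A_t$; see
\cite[Theorem 7.13]{DP1} and \cite[Theorem 5.5.13]{DP2}. We write
$(X^{s,y}_t)_{t\ge s}$ for the solution started from $y\in E$ at time
$s$. The pair $(X^{s,y}_{s+\cdot},W_{s+\cdot}-W_s)$ is independent of
$\calf_s$ and has the law of $(X^y,W)$.

\begin{proposition}\label{prop-forward}
Under Hypothesis \ref{hyp-forward}, for all $x,y\in E$ and $s,T\ge0$
we have $\E\sup_{t\le T}|X^x_t|^2<\infty$ and, $\P$-a.s.,
\begin{equation}\label{contr}
|X^x_t-X^{s,y}_t|\le e^{-\eta(t-s)}|X^x_s-y|,\qquad t\ge s .
\end{equation}
\end{proposition}

\begin{proof}
Let $u_1,u_2,f:[s,\infty)\to E$ be continuous, and let $u=u_1-u_2$ be a
mild solution of $u'=Au+F(u_1)-F(u_2)+f$. We claim that
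\begin{equation}\label{determ}
|u(t)|\le e^{-\eta(t-s)}|u(s)|+\int_s^t|f(r)|\,dr .
\end{equation}
Put $J_n=n(nI-A)^{-1}$. Then $J_nu$ is of class $C^1$ and
$$(J_nu)'=AJ_nu+F(J_nu_1)-F(J_nu_2)+f_n,$$
where $f_n=J_n[F(u_1)-F(u_2)+f]-F(J_nu_1)+F(J_nu_2)$ tends to $f$
pointwise and locally boundedly. If $x^*$ is the functional associated
with $J_nu_1(t)$ and $J_nu_2(t)$, then
$|J_nu(t)|-|J_nu(t-h)|\le\langle x^*,J_nu(t)-J_nu(t-h)\rangle$. Hence
$|J_nu|'\le-\eta|J_nu|+|f_n|$ almost everywhere. Integrating and
letting $n\to\infty$ gives (\ref{determ}).

The choice $(u_1,u_2,f)=(X^x,X^{s,y},0)$ gives (\ref{contr}). The
choice $(X^x,W^A,F(W^A))$ gives
$|X^x_t-W^A_t|\le|x|+\int_0^t|F(W^A_r)|\,dr$. The moment bound follows,
because $W^A$ is Gaussian in $C([0,T];E)$ and so has moments of all
orders by Fernique's theorem.
\end{proof}

\begin{remark}\label{rem-dense}\em
Let $\Theta$ be a real random variable and let $\varphi:E\to\R$ be
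continuous. If $|\Theta-\varphi(y)|\le C|X^x_s-y|$ a.s.\ for each
$y\in E$, then $\Theta=\varphi(X^x_s)$ a.s. Indeed, outside one null
set the inequality holds for all $y$ in a countable dense set, and we
can let $y\to X^x_s(\omega)$.
\end{remark}

\section{Ergodic BSDEs}

Throughout this section we assume Hypothesis \ref{hyp-forward} and the
following one, which is \cite[Hypothesis 4.1]{FHT}.

\begin{hypothesis}\label{hyp-psi}
There are constants $K_x,K_z,M$ such that $\psi:E\times\Xi^*\to\R$
satisfies, for all $x,x'\in E$ and $z,z'\in\Xi^*$,
$$
|\psi(x,z)-\psi(x',z')|\le K_x|x-x'|+K_z|z-z'|,\qquad|\psi(x,0)|\le M .
$$
\end{hypothesis}

We set $\ell=K_x/\eta$. Every estimate on a backward equation will come
from the next lemma.

\begin{lemma}\label{lem-comp}
Let $(U,V)$ solve $-dU_t=g_t\,dt-V_t\,dW_t$ on $[s,T]$.
\begin{enumerate}
\item[(i)] If $g_t\le K_z|V_t|+\varepsilon_t$ on $\{U_t>0\}$ for some
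process $\varepsilon$, then, with $c=K_z^2+1$,
$$
\E(U_s^+)^2\le e^{c(T-s)}\,
\E\Big[(U_T^+)^2+\int_s^T\varepsilon_t^2\,dt\Big].
$$
\item[(ii)] Let $\alpha\ge0$, $\kappa\in\R$ and
$b_t=e^{-\kappa(t-s)}b_s$, where $b_s$ is $\calf_s$-measurable and
square integrable. If $|U_T|\le b_T$ and
$|g_t+\alpha U_t|\le K_z|V_t|+(\alpha+\kappa)b_t$ on $[s,T]$, then
$|U_s|\le b_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply It\^o's formula to $e^{c(t-s)}(U_t^+)^2$, take
expectations, and use
$$2U_t^+g_t-1_{\{U_t>0\}}|V_t|^2\le c\,(U_t^+)^2+\varepsilon_t^2 .$$
For (ii), the generator of $U-b$ is
$g-\kappa b\le K_z|V|-\alpha(U-b)$. So (i) with $\varepsilon=0$ gives
$U_s\le b_s$. The same argument applies to $-U$.
\end{proof}

Fix $\alpha>0$ and consider the discounted equation
\begin{equation}\label{disc}
-dY_t=[\psi(X^x_t,Z_t)-\alpha Y_t]\,dt-Z_t\,dW_t .
\end{equation}
Let $\calk$ be the set of $\ell$-Lipschitz functions $\phi:E\to\R$
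with $|\phi|\le M/\alpha$. It is complete for the uniform distance.
For $\phi\in\calk$, let $(Y,Z)$ be the solution of (\ref{disc}) on
$[0,T]$ with $Y_T=\phi(X^x_T)$, and define $\Gamma_T\phi(x)=Y_0$.

\begin{lemma}\label{lem-key}
Each $\Gamma_T$ maps $\calk$ into itself. For $0\le s\le T$ we have
$Y_s=\Gamma_{T-s}\phi(X^x_s)$ a.s., and
$\Gamma_T=\Gamma_s\Gamma_{T-s}$.
\end{lemma}

\begin{proof}
Lemma \ref{lem-comp}(ii) with $U=Y$, $\kappa=0$ and $b=M/\alpha$ gives
$|\Gamma_T\phi|\le M/\alpha$.

Let $(Y',Z')$ solve the same problem on $[s,T]$ with $X^{s,y}$ in place
of $X^x$. This is the problem defining $\Gamma_{T-s}\phi(y)$, written
for the Wiener process $W_{s+\cdot}-W_s$, so
$Y'_s=\Gamma_{T-s}\phi(y)$. Put $b_t=\ell e^{-\eta(t-s)}|X^x_s-y|$.
By (\ref{contr}),
$$
|Y_T-Y'_T|\le b_T,\qquad
|\psi(X^x_t,Z_t)-\psi(X^{s,y}_t,Z'_t)|\le K_z|Z_t-Z'_t|+\eta\,b_t .
$$
Lemma \ref{lem-comp}(ii) with $U=Y-Y'$ and $\kappa=\eta$ therefore
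gives
$$
|Y_s-\Gamma_{T-s}\phi(y)|\le\ell\,|X^x_s-y|\qquad\P\hbox{-a.s.}
$$
For $s=0$ this says that $\Gamma_T\phi$ is $\ell$-Lipschitz, whatever
$T$ is. For general $s$, Remark \ref{rem-dense} now gives
$Y_s=\Gamma_{T-s}\phi(X^x_s)$. Restricting $(Y,Z)$ to $[0,s]$, we
obtain $\Gamma_T\phi=\Gamma_s\Gamma_{T-s}\phi$.
\end{proof}

\begin{lemma}\label{lem-disc}
There is $v^\alpha\in\calk$ such that, for every $x$, equation
(\ref{disc}) has a unique solution $(Y^{x,\alpha},Z^{x,\alpha})$ on
$[0,\infty)$ with $Y^{x,\alpha}$ bounded, and
$Y^{x,\alpha}_t=v^\alpha(X^x_t)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-comp}(ii) with $\kappa=-\alpha$, any two solutions of
(\ref{disc}) on $[0,T]$ satisfy
\begin{equation}\label{sup}
|Y_s-Y'_s|\le e^{-\alpha(T-s)}\|Y_T-Y'_T\|_{L^\infty(\Omega)} .
\end{equation}
Thus $\Gamma_1$ is a strict contraction of $\calk$, and it has a unique
fixed point $v^\alpha$. As $\Gamma_T$ commutes with $\Gamma_1$, the
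function $\Gamma_Tv^\alpha$ is a fixed point too, so
$\Gamma_Tv^\alpha=v^\alpha$ for all $T$. By Lemma \ref{lem-key}, the
solution on $[0,T]$ with $\phi=v^\alpha$ has $Y_t=v^\alpha(X^x_t)$. By
uniqueness on bounded intervals these solutions are consistent as $T$
varies, and they define a solution on $[0,\infty)$. Letting
$T\to\infty$ in (\ref{sup}) shows that it is the only bounded one.
\end{proof}

In particular $v^\alpha(x)=Y_0^{x,\alpha}$ is the function so denoted
in \cite{FHT}. The functions $\bar v^\alpha=v^\alpha-v^\alpha(0)$ are
$\ell$-Lipschitz and vanish at $0$, and $|\alpha v^\alpha(0)|\le M$.
Since $E$ is separable, there is a sequence $\alpha_n\searrow0$ along
which the limits
\begin{equation}\label{limits}
\bar\lambda=\lim_n\alpha_nv^{\alpha_n}(0),\qquad
\bar v(x)=\lim_n\bar v^{\alpha_n}(x),\quad x\in E,
\end{equation}
exist. The function $\bar v$ is Lipschitz with constant $K_x/\eta$, and
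$\bar v(0)=0$.

\begin{theorem}[{\cite[Theorem 4.4]{FHT}}]\label{main}
Assume Hypotheses \ref{hyp-forward} and \ref{hyp-psi}. Let
$\bar\lambda$ and $\bar v$ be given by (\ref{limits}), for any sequence
$\alpha_n\searrow0$ along which the limits exist, and set
$\bar Y^x_t=\bar v(X^x_t)$. Then for every $x\in E$ there is
$\bar Z^x\in L^2_{\mathcal P,\rm loc}(\Omega;L^2(0,\infty;\Xi^*))$
such that $(\bar Y^x,\bar Z^x,\bar\lambda)$ satisfies (\ref{EBSDE}),
$\P$-a.s.\ for all $0\le t\le T$.

Moreover, there is a Borel function $\bar\zeta:E\to\Xi^*$ such that,
for every $x\in E$, $\bar Z^x_t=\bar\zeta(X^x_t)$ $\P$-a.s.\ for
almost every $t$.
\end{theorem}

\begin{proof}
\emph{The equation.} Fix $x$ and $T$. Let $(Y,Z)$ be the solution on
$[0,T]$ of
$$
-dY_t=[\psi(X^x_t,Z_t)-\bar\lambda]\,dt-Z_t\,dW_t,\qquad
Y_T=\bar v(X^x_T).
$$
The generator of $U^n=\bar v^{\alpha_n}(X^x)-Y$ is bounded in absolute
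value by $K_z|Z^{x,\alpha_n}_t-Z_t|+\varepsilon^n_t$, where
$$
\varepsilon^n_t=|\alpha_nv^{\alpha_n}(0)-\bar\lambda|
+\alpha_n\ell\,|X^x_t| .
$$
Clearly $\varepsilon^n\to0$ in $L^2(\Omega\times[0,T])$. Also
$U^n_T\to0$ in $L^2(\Omega)$, since $|U^n_T|\le2\ell|X^x_T|$. Lemma
\ref{lem-comp}(i), applied to $U^n$ and $-U^n$, gives $U^n_s\to0$ in
$L^2(\Omega)$ for every $s\le T$. Hence the continuous processes $Y$
and $\bar v(X^x)$ coincide. As in Lemma \ref{lem-disc}, the solutions
are then consistent as $T$ varies, and their second components define
$\bar Z^x$.

\smallskip
\emph{The function $\bar\zeta$.} For $h>0$ define $\zeta_h:E\to\Xi^*$
by
$$
\zeta_h(y)\xi=h^{-1}\,\E\big[\bar v(X^y_h)\,W^\xi_h\big],\qquad
\xi\in\Xi .
$$
By (\ref{contr}) and the Cauchy--Schwarz inequality, $\zeta_h$ is
Lipschitz. Let $\bar\zeta=\lim_n\zeta_{1/n}$ where this limit exists in
$\Xi^*$, and $\bar\zeta=0$ elsewhere. This is a Borel function.

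Fix $x$, and write $Z=\bar Z^x$ and $g=\psi(X^x,Z)-\bar\lambda$. For
$|\xi|\le1$ put $\Delta=W^\xi_{t+h}-W^\xi_t$. For each $y$ we have
$h\,\zeta_h(y)\xi=\E^{\calf_t}[\bar v(X^{t,y}_{t+h})\Delta]$. By
(\ref{contr}), this differs from $\E^{\calf_t}[\bar Y^x_{t+h}\Delta]$
by at most $\ell\sqrt h\,|X^x_t-y|$. Remark \ref{rem-dense}, equation
(\ref{EBSDE}) and the It\^o isometry now give
$$
h\,\zeta_h(X^x_t)\xi
=\E^{\calf_t}\big[(\bar Y^x_{t+h}-\bar Y^x_t)\Delta\big]
=\E^{\calf_t}\Big[\int_t^{t+h}Z_\sigma\xi\,d\sigma
-\Delta\int_t^{t+h}g_\sigma\,d\sigma\Big].
$$
We bound the last term by the Cauchy--Schwarz inequality and let $\xi$
run through a countable dense subset of the unit ball. The result is
\begin{equation}\label{leb}
|\zeta_h(X^x_t)-Z_t|\le
\E^{\calf_t}\Big[\frac1h\int_t^{t+h}|Z_\sigma-Z_t|\,d\sigma\Big]
+\Big(\E^{\calf_t}\int_t^{t+h}g_\sigma^2\,d\sigma\Big)^{1/2}.
\end{equation}
Apply Lebesgue's differentiation theorem and the Hardy--Littlewood
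maximal inequality in $L^2$ to the paths of $Z$. By Fubini's theorem,
for almost every $t$ the averages
$n\int_t^{t+1/n}|Z_\sigma-Z_t|\,d\sigma$ tend to $0$ a.s., and their
supremum over $n$ belongs to $L^2(\Omega)$. For such $t$, conditional
dominated convergence shows that the right-hand side of (\ref{leb})
tends to $0$ a.s.\ along $h=1/n$. So $\zeta_{1/n}(X^x_t)\to Z_t$ a.s.,
and therefore $Z_t=\bar\zeta(X^x_t)$.
\end{proof}

\begin{remark}\em
The sequence $h=1/n$ serves all starting points at once. Step (f), as
written in the arXiv version of \cite{FHT}, asks for a subsequence
along which $Z^{x,\alpha_n}$ converges at a prescribed rate for every
$x\in E$. Equicontinuity in $x$ by itself gives such a rate only on
compact sets. This question does not arise in the proof above.
\end{remark}

\section{Uniqueness}

Uniqueness of $\bar v$ is obtained in \cite[Section 8]{FHT} and in
\cite{DHT} from recurrence of the forward process. For Lipschitz
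solutions no such assumption is needed. The proof below treats
$\lambda$ as in \cite[Theorem 4.6]{FHT}. It then combines
(\ref{contr}) with a change of probability, in the spirit of asymptotic
coupling \cite{HMS}.

\begin{theorem}\label{uniq}
Assume Hypotheses \ref{hyp-forward} and \ref{hyp-psi}. Let
$v:E\to\R$ be Lipschitz and $\lambda\in\R$. Suppose that for every $x$
there is $Z^x\in L^2_{\mathcal P,\rm loc}(\Omega;L^2(0,\infty;\Xi^*))$
such that $(v(X^x),Z^x,\lambda)$ satisfies (\ref{EBSDE}). Then
$\lambda=\bar\lambda$ and $v-\bar v$ is constant. In particular the
limits (\ref{limits}) exist along every sequence $\alpha_n\searrow0$
and do not depend on it.
\end{theorem}

\begin{proof}
Let $w=v-\bar v$, with Lipschitz constant $k$. Write
$\psi(X^x,Z^x)-\psi(X^x,\bar Z^x)=(Z^x-\bar Z^x)\beta$, where $\beta$
is predictable, $\Xi$-valued and bounded by $K_z$. Let $\rho^x$ be the
stochastic exponential of $\int\langle\beta,dW\rangle$. For integers
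$n\ge0$ we have $\E^{\calf_n}[(\rho^x_{n+1}/\rho^x_n)^2]\le e^{K_z^2}$
and $\E[1/\rho^x_n]\le e^{nK_z^2}$, and Girsanov's theorem gives
\begin{equation}\label{mean}
\E[\rho^x_n\,w(X^x_n)]=w(x)+(\lambda-\bar\lambda)\,n .
\end{equation}
By (\ref{contr}), $|X^x_{n+1}|\le e^{-\eta}|X^x_n|+|X^{n,0}_{n+1}|$.
The conditional Cauchy--Schwarz inequality then yields
$$
\E[\rho^x_{n+1}|X^x_{n+1}|]\le e^{-\eta}\,\E[\rho^x_n|X^x_n|]
+\big(e^{K_z^2}\,\E|X^0_1|^2\big)^{1/2}.
$$
Thus $\limsup_n\E[\rho^x_n|X^x_n|]<R$ for some $R$ independent of $x$.
Letting $n\to\infty$ in (\ref{mean}), we find that
$\lambda=\bar\lambda$ and $|w|\le|w(0)|+kR$.

Put $p=\sup w-w$ and $q=w-\inf w$, so that $\delta=p+q$ is the
oscillation of $w$. Let $B=\{x:|x|\le2R\}$. By (\ref{mean}) and
Markov's inequality, for every $x$ and all large $n$,
$$p(x)=\E[\rho^x_n\,p(X^x_n)]\ge\tfrac12\inf_Bp .$$
Since $\inf_Ep=0$, it follows that $\inf_Bp=0$. Likewise $\inf_Bq=0$.
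For $x,y\in B$, (\ref{contr}) gives
$\delta\le p(X^x_n)+q(X^y_n)+4kRe^{-\eta n}$. We take square roots and
expectations, and use
$\E\sqrt{p(X^x_n)}\le(\E[1/\rho^x_n]\,p(x))^{1/2}$ and its analogue for
$q$. This gives
$$
\sqrt\delta\le e^{nK_z^2/2}\big(\sqrt{p(x)}+\sqrt{q(y)}\big)
+\big(4kRe^{-\eta n}\big)^{1/2}.
$$
Taking the infimum over $x,y\in B$ and then letting $n\to\infty$, we
get $\delta=0$.

Finally, every sequence $\alpha_n\searrow0$ has a subsequence along
which the limits (\ref{limits}) exist. By Theorem \ref{main} and what
we have just proved, these limits are always the same.
\end{proof}

\end{document}
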